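\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\bip}{\mathrm{bip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem{claim}{Claim}

\title{On Tuza's conjecture for graphs with treewidth at most 7 \\ and 6-degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Tuza's Conjecture (1981) asserts that the minimum number $\tau(G)$ of edges meeting all triangles of a graph $G$ is at most twice the maximum number $\nu(G)$ of edge-disjoint triangles in $G$. Botler, Fernandes, and Guti\'errez proved it for graphs with treewidth at most~$6$. We extend their theorem in two directions. First, the conjecture holds for graphs with treewidth at most~$7$, and more generally for graphs with strong $2$-coloring number at most~$8$. In particular, it holds for $K_9$-free chordal graphs. Second, it holds for all $6$-degenerate graphs, which also extends Puleo's theorem on graphs with maximum average degree less than~$7$. The proofs do not use a computer.
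\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{triangle packing} of a graph $G$ is a family of pairwise edge-disjoint triangles, and a \emph{triangle transversal} is a set of edges that meets every triangle. Let $\nu(G)$ be the largest size of a triangle packing of $G$, and $\tau(G)$ the smallest size of a triangle transversal. The following conjecture~\cite{Tuza81} would be tight for $K_4$ and $K_5$.

\begin{conjecture}[Tuza, 1981]\label{conj:tuza}
  Every graph $G$ satisfies $\tau(G)\leq 2\,\nu(G)$.
\end{conjecture}

For arbitrary graphs, Haxell~\cite{Haxell99} proved that $\tau(G)\leq\frac{66}{23}\,\nu(G)$, and a recent preprint of Nguyen~\cite{Nguyen26} lowers the constant to $\frac83$. The conjecture itself is known for several sparse classes. Tuza~\cite{Tuza90} settled planar graphs, and Puleo~\cite{Puleo15} settled graphs with maximum average degree less than~$7$. Building on Puleo's work, Botler, Fernandes, and Guti\'errez~\cite{BFG21} settled graphs with treewidth at most~$6$. More recently, Gupta~\cite{Gupta26} gave a computer-assisted proof for maximum degree at most~$7$, Kandasamy reached maximum degree~$10$ (as reported in~\cite{Tsujimura26}), and Tsujimura~\cite{Tsujimura26} treated certain graphs in which no edge lies in more than four triangles.

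We prove Conjecture~\ref{conj:tuza} for graphs with treewidth at most~$7$. In fact, we only need the weaker hypothesis that the strong $2$-coloring number is at most~$8$ (Theorem~\ref{thm:main}). We also prove it for $6$-degenerate graphs (Theorem~\ref{thm:degenerate}). The latter class contains both the graphs with treewidth at most~$6$ and the graphs with maximum average degree less than~$7$. Its members may have arbitrarily large treewidth and maximum degree, and average degree arbitrarily close to~$12$.

As in~\cite{BFG21,Gupta26,Puleo15}, we remove a few vertices from a minimal counterexample and apply induction. In those papers, both the triangles added to the packing and the edges added to the transversal are fixed before induction is applied. Here only the triangles are fixed. The transversal given by induction leaves a triangle-free graph on the neighbors of the removed vertices, and we choose the remaining edges according to this graph (Lemma~\ref{lemma:obstruction}). This helps because a triangle-free graph on at most seven vertices is within one edge of being bipartite.

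Section~\ref{sec:prelim} contains the notation and some facts on orderings and small triangle-free graphs. Section~\ref{sec:critical} describes the vertices of small degree in a minimal counterexample. Sections~\ref{sec:degenerate} and~\ref{sec:tw7} treat $6$-degenerate graphs and graphs with treewidth at most~$7$, respectively, and Section~\ref{sec:conclusion} discusses larger treewidth.

\section{Orderings and small triangle-free graphs}\label{sec:prelim}

We write $N(v)$, $N[v]$, and $d(v)$ for the neighborhood, the closed neighborhood, and the degree of a vertex $v$ in $G$. The \emph{link} of $v$ is $L_v=G[N(v)]$. For $V_0\subseteq V(G)$, let $N(V_0)$ be the set of vertices outside $V_0$ with a neighbor in $V_0$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$.

For a graph $H$, let $\alpha(H)$, $\beta(H)$, and $\mu(H)$ be its independence, vertex cover, and matching numbers, and let $\bip(H)$ be the least number of edges whose removal makes $H$ bipartite. A matching of $H$ is \emph{full} if it misses at most one vertex. We freely use the theorems of Hall, K\H{o}nig, Mantel, and Tutte--Berge (see~\cite{Diestel10}).

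Given a linear ordering of $V(G)$, let $R(v)$ be the set of vertices after $v$ that are adjacent to $v$ or to a neighbor of $v$ that precedes $v$. The \emph{strong $2$-coloring number} $\col_2(G)$ is the minimum of $1+\max_v|R(v)|$ over all orderings (see~\cite{KY03}). A graph is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$. Neither $\col_2$ nor degeneracy increases when passing to a subgraph. The next bound in terms of the treewidth $\tw(G)$ is well known.

\begin{proposition}\label{prop:col}
  Every graph $G$ satisfies $\col_2(G)\leq\tw(G)+1$.
\end{proposition}

\begin{proof}
  The graph $G$ is a spanning subgraph of a chordal graph $H$ with clique number $\tw(G)+1$. In a perfect elimination ordering of $H$, each set $R(v)+v$ is a clique of $H$.
\end{proof}

A \emph{blow-up} of $C_5$ consists of disjoint nonempty independent sets $V_1,\ldots,V_5$, its \emph{parts}, and all edges between $V_i$ and $V_{i+1}$, with indices modulo~$5$. A nonbipartite spanning subgraph of it is said to have \emph{type} $(|V_1|,\ldots,|V_5|)$. Such a subgraph has an edge between any two consecutive parts. When $|V_i|=1$, we write $V_i=\{v_i\}$. An \emph{odd factor} of a graph is a spanning subgraph isomorphic to $C_5$, to $C_7$, or to the disjoint union of $C_5$ and $K_2$.

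\begin{lemma}\label{lemma:triangle-free}
  Let $F$ be a nonbipartite triangle-free graph on $n$ vertices.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item\label{tf:type} If $n\leq7$, then $F$ is $C_7$ or a spanning subgraph of a blow-up of $C_5$, and $\bip(F)=1$.
  \item\label{tf:factor} If $n\leq7$ and $\beta(F)>n/2$, then $F$ has an odd factor.
  \item\label{tf:cover} If $F$ has a vertex cover $K$ with $|K|\leq3$, then $F[K]$ has exactly one edge, and $F$ has a $5$-cycle $k''ukk'u'$ with $K=\{k,k',k''\}$.
  \item\label{tf:eight} If $n=8$, then $\bip(F)\leq2$, and equality implies that $\mu(F-v)=3$ for every vertex $v$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) A shortest odd cycle $C$ is induced, so we may assume that it has length~$5$. For each vertex $r$ outside $C$, its neighbors in $C$ lie in $N_C(z)$ for some $z\in V(C)$, and we put $r$ in the part of~$z$. If there are two adjacent vertices outside $C$, then their neighborhoods in $C$ are disjoint independent sets. These extend to disjoint independent pairs of $C$, which are the neighborhoods in $C$ of two adjacent vertices. So the two vertices can be put in consecutive parts. Finally, at most two parts are not singletons, so two consecutive parts are singletons. Removing the edge between them makes $F$ bipartite.

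  (b) If $n=5$, then $F=C_5$. The case $n=6$ does not occur, since every triangle-free graph on six vertices has an independent triple. Let $n=7$, so that $\alpha(F)\leq3$. We may assume that $F$ has a $5$-cycle $C$ and that the two other vertices $r,r'$ are nonadjacent. The vertices of $C$ adjacent to neither of them form a clique, so each of three consecutive vertices $z_1,z_2,z_3$ of $C$ is adjacent to $r$ or $r'$. Say $r'z_2\in E(F)$. Then $r$ is adjacent to $z_1$ and $z_3$, and $C-z_2+r$ together with $r'z_2$ is an odd factor.

  (c) An odd cycle of $F$ is covered by $K$, so it is a $5$-cycle of the stated form. If $F[K]$ had a second edge, it would be a chord of this cycle and would create a triangle.

  (d) We have $\bip(F)\leq\bip(F-v)+\lfloor d_F(v)/2\rfloor$ for every $v$. Since $F\neq K_{4,4}$, Mantel's theorem gives a vertex of degree at most~$3$. By (a), $\bip(F)\leq2$, and equality forces minimum degree at least~$2$. Suppose that equality holds and $\mu(F-v)\leq2$. As $F-v$ has no isolated vertex, an odd cycle in it would yield a matching of size~$3$. So $F-v$ is bipartite, and $\beta(F)\leq3$. Then $\bip(F)=1$ by (c), a contradiction.
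\end{proof}

\section{Vertices of small degree}\label{sec:critical}

A graph is \emph{critical} if it violates Conjecture~\ref{conj:tuza} but none of its proper subgraphs does. Every counterexample has a critical subgraph. In all the remaining lemmas, $G$ is a critical graph. Clearly $G$ has no isolated vertex, and each of its edges lies in a triangle.

\begin{definition}
  Let $\emptyset\neq V_0\subseteq V(G)$, let $Y$ be a packing of triangles that meet $V_0$, and let $B$ be the set of edges of these triangles with no end in $V_0$. The \emph{value} of $Y$ is $2|Y|-|B|$. For a graph $F$ on $N(V_0)$, let $G_F$ consist of $F$ and all edges of $G$ with an end in $V_0$. An \emph{obstruction} for $Y$ is a triangle-free spanning subgraph $F$ of $G[N(V_0)]-B$ such that $\tau(G_F)$ exceeds the value of $Y$.
\end{definition}

The following lemma refines~\cite[Lemma~2.2]{Puleo15}.

\begin{lemma}\label{lemma:obstruction}
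  Every such packing $Y$ has an obstruction.
\end{lemma}

\begin{proof}
  Let $X$ be a minimum triangle transversal of $G'=G-V_0-B$, and let $F=(G'-X)[N(V_0)]$. Every triangle of $G$ that avoids $X\cup B$ meets $V_0$, and hence lies in $G_F$. Moreover, $|X|\leq2\,\nu(G')\leq 2\,\nu(G)-2|Y|$. Therefore
  \[
    2\,\nu(G)<\tau(G)\leq 2\,\nu(G)-2|Y|+|B|+\tau(G_F).\qedhere
  \]
\end{proof}

The next lemma uses only reducible sets of edges in the sense of Puleo~\cite[Section~4]{Puleo15}.

\begin{lemma}\label{lemma:link}
  Let $w\in V(G)$.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item\label{link:hall} Every nonempty independent set $I$ of $L_w$ has more than $|I|$ neighbors in $L_w$, and is covered by a maximum matching of $L_w$. In particular, $L_w$ has minimum degree at least~$2$.
  \item\label{link:full} If $d(w)\leq9$, then $L_w$ has a full matching.
  \end{enumerate}
\end{lemma}

\begin{proof}
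  There is no nonempty packing $Y$ for which some set $X$ of at most $2|Y|$ edges meets every triangle that shares an edge with a member of $Y$. Indeed, adding $X$ to a minimum transversal of $G-E(Y)$ would give $\tau(G)\leq2\,\nu(G)$.

  (a) Let $I$ be a minimal nonempty independent set with at most $|I|$ neighbors in $L_w$. As $L_w$ has no isolated vertex, Hall's theorem gives a matching $M$ of $I$ onto its neighborhood. Let $Y$ consist of the triangles formed by $w$ and the edges of $M$, and let $X$ consist of $M$ and the edges from $w$ to the neighbors of $I$ in $L_w$. This contradicts the previous paragraph. Thus every independent set of $L_w$ is covered by a matching, and it stays covered when the matching is enlarged along augmenting paths.

  (b) Otherwise $L_w-Z$ has at least $|Z|+2$ odd components for some vertex set $Z$. If $Z\neq\emptyset$, then fewer than $|Z|$ of them are single vertices by (a), so $d(w)\geq1+3\cdot3$. Hence $Z=\emptyset$, and some component of $L_w$ is a triangle $abc$. Now take $Y=\{wab\}$ and $X=\{ab,wc\}$.
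\end{proof}

A vertex is \emph{small} if its degree is at most~$7$. Parts (b) and (d) below are due to Puleo~\cite[Lemma~2.7]{Puleo15} and to Botler, Fernandes, and Guti\'errez~\cite[Lemma~3.3]{BFG21}, respectively. We include their short proofs.

\begin{lemma}\label{lemma:small}
  Let $x$ be a small vertex.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item\label{small:factor} We have $d(x)\in\{5,7\}$, and $L_x-M$ has an odd factor for every full matching $M$ of $L_x$.
  \item\label{small:five} If $d(x)=5$, then $L_x$ has at most one nonadjacent pair.
  \item\label{small:avoid} If $wa\in E(L_x)$ and $Z$ is a matching of $G-w$, then some full matching of $L_x$ contains $wa$ and no edge of $Z$.
  \item\label{small:twins} Two nonadjacent vertices of degree~$5$ have at most three common neighbors.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) A full matching $M$ exists by Lemma~\ref{lemma:link}. With $V_0=\{x\}$, the triangles formed by $x$ and the edges of $M$ have value $|M|$. An obstruction $F\subseteq L_x-M$ satisfies $\beta(F)\geq\tau(G_F)>\lfloor d(x)/2\rfloor$. So $F$ is not bipartite, and Lemma~\ref{lemma:triangle-free}\ref{tf:factor} applies.

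  (b) By (a), the nonadjacent pairs together with any full matching lie in the complement of a $5$-cycle, which is a $5$-cycle. Every vertex is covered by some full matching, so the nonadjacent pairs are disjoint. If $ab$ and $cd$ are two of them, the matching $\{bc,da\}$ completes them to a $4$-cycle, a contradiction.

  (c) Let $H=L_x-w-a$ and $Z'=Z\cap E(H)$. Removing any two vertices from an odd factor leaves a graph with a full matching. In particular, $H$ has a full matching, and it has at most two edges. If $Z'$ lies in no full matching of $H$, then $Z'$ is a single edge and every full matching of $H$ avoids it. Otherwise $Z'+wa$ lies in a full matching $M$ of $L_x$, and an odd factor of $L_x-M$ contains a full matching of $H$ that avoids $Z'$. In both cases we add $wa$.

  (d) Suppose that $x$ and $y$ are such vertices with four common neighbors. By (b), these neighbors span a $4$-cycle. Form triangles from $x$ and one of its perfect matchings, and from $y$ and the other. With $V_0=\{x,y\}$, this packing has value~$4$. In $K_5$, every $5$-cycle shares an edge with every $4$-cycle. So an obstruction $F$ is bipartite on $N(x)$ and on $N(y)$, which gives $\tau(G_F)\leq2+2$, a contradiction.
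\end{proof}

\subsection{Stars}

A \emph{star} is a pair $(w,I)$, where $w$ is any vertex and $I$ is a nonempty independent set of small neighbors of $w$, called \emph{leaves}. For a star we take $V_0=I+w$ and write
\[
  S=N(V_0),\qquad D=N(w)\setminus I,\qquad s=|D|,\qquad \sigma=\sum_{x\in I}\lfloor d(x)/2\rfloor,
\]
and $N_x=N(x)-w$ for $x\in I$. The sets $D$ and $N_x$ lie in $S$, and $|I|<s$ by Lemma~\ref{lemma:link}\ref{link:hall}.

A \emph{system} is a family $(M_x)_{x\in I}$ of pairwise edge-disjoint matchings with $M_x\subseteq E(L_x)$. It is \emph{full} if each $M_x$ is full in $L_x$. An edge of $G[S+w]$ is \emph{free} if it lies in no $M_x$. If $wa\in M_x$, then $a$ is the \emph{anchor} of $x$, denoted by $a_x$. Let $T$ be the set of anchors and $U=D\setminus T$. An \emph{extension} of the system is a matching $M$ of free edges of $G[U]$. Joining each leaf $x$ to the edges of $M_x$, and $w$ to the edges of $M$, gives a triangle packing of value
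\begin{equation}\label{eq:value}
  \sum_{x\in I}|M_x|+|T|+|M|.
\end{equation}

Now let $F$ be a triangle-free spanning subgraph of $G[S]$. For $A\subseteq D$, let $F^A$ be obtained from $F$ by adding $w$ and joining it to $A$. If $Z\subseteq E(F)$ and $A$ is independent in $F-Z$, then
\begin{equation}\label{eq:cover}
  \tau(G_F)\leq|Z|+s-|A|+\sum_{x\in I}\beta\big((F^A-Z)[N(x)]\big).
\end{equation}
To see this, remove $Z$, the edges from $w$ to $D\setminus A$, and the edges from each leaf $x$ to a minimum vertex cover of $(F^A-Z)[N(x)]$. We use~\eqref{eq:cover} in two ways. First, split $S$ into two sides, let $Z$ be the set of edges of $F$ within the sides, and let $A$ be the intersection of $D$ with one side. Then $F^A-Z$ is bipartite, so
\begin{equation}\label{eq:cut}
  \tau(G_F)\leq|Z|+s-|A|+\sigma.
\end{equation}
We call such a partition a \emph{near-cut} if $|Z|\leq1$. Second, say that a leaf $x$ \emph{blocks} an independent set $A\subseteq D$ of $F$ if $\beta(F^A[N(x)])>d(x)/2$. Since $F^A$ is triangle-free, \eqref{eq:cover} and Lemma~\ref{lemma:triangle-free}\ref{tf:factor} give the following.

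\begin{remark}\label{remark:block}
  If $A\subseteq D$ is independent in $F$ and $\tau(G_F)>\sigma+s-|A|$, then some leaf blocks $A$. If $x$ blocks $A$, then $F^A[N(x)]$ has an odd factor. If in addition $d(x)=5$, then $F[N_x]$ is a path on four vertices with both ends in $A$.
\end{remark}

The next lemma strengthens the restrictions on adjacent vertices in~\cite[Lemma~2.7]{Puleo15}. For $7$-regular graphs, its last case was obtained by Gupta~\cite{Gupta26} with the aid of a computer.

\begin{lemma}\label{lemma:pair}
  If a small vertex $x$ has a neighbor $w$ with $d(w)\leq8$, then $x$ has at least two neighbors outside $N[w]$. In particular, all neighbors of a vertex of degree~$5$ have degree at least~$9$.
\end{lemma}

\begin{proof}
  The second statement follows from the first by Lemma~\ref{lemma:small}\ref{small:five}. Let $P=N(x)-w$ and $Q=N(w)-x$, and suppose that $|P\setminus Q|\leq1$. Take a full matching of $L_w$ containing an edge $xa$, and apply Lemma~\ref{lemma:small}\ref{small:avoid} with its other edges as $Z$. For the star $(w,\{x\})$, this gives a packing of value
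  \[
    \kappa=\lfloor d(x)/2\rfloor+\lfloor d(w)/2\rfloor=\lceil|P|/2\rceil+\lceil|Q|/2\rceil.
  \]
  Let $F$ be an obstruction for any packing of value $\kappa$. In the rest of the proof, independence and adjacency refer to $F$.

  Suppose first that $d(x)=5$. Since $|Q|\in\{4,6,7\}$, the set $Q$ has independent subsets of size $\lfloor|Q|/2\rfloor$. By Remark~\ref{remark:block}, $F[P]$ is a path $ubcu'$, and all these subsets contain $u$ and $u'$. If $|Q|\in\{4,7\}$, then $Q-u$ contains such a subset, a contradiction. If $|Q|=6$, then $F[Q-u]$ and $F[Q-u']$ have no independent triple, so both are $5$-cycles. Hence $u$ and $u'$ have the same neighbors in $Q$. This is impossible, because $b$ or $c$ lies in $Q$.

  Thus $d(x)=7$ and $d(w)\in\{7,8\}$. Removing $xw$ shows that $\tau(G_F)\leq1+\beta(F[P])+\beta(F[Q])$, and therefore $\alpha(F[P])=\alpha(F[Q])=3$. Moreover,
  \begin{equation}\label{eq:triples}
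    \text{every independent triple in $P$ meets every independent triple in $Q$.}
  \end{equation}
  Otherwise we keep $xw$ and the edges from $x$ and $w$ to their respective triples, and the other $\kappa$ edges at $x$ and $w$ form a transversal of $G_F$. If $F[P]$ were bipartite, its sides would be triples, one of them in $Q$, contrary to~\eqref{eq:triples}. So $F[P]$ contains a $5$-cycle. Let $r$ be the sixth vertex of $P$. Every independent triple in $P$ contains $r$.

  \medskip\noindent\textbf{Case} $d(w)=8$.
  Every independent set of $C_7$ is disjoint from some independent triple, so $F[Q]\neq C_7$ by~\eqref{eq:triples}. As $\alpha(F[Q])=3$, Lemma~\ref{lemma:triangle-free}\ref{tf:type} shows that $F[Q]$ has type $(2,2,1,1,1)$. There is no independent triple in $V_1\cup V_2$, since $v_4$ could be added to it. So we may write $V_1=\{a,a'\}$ and $V_2=\{b,b'\}$ with $ab',a'b\in E(F)$.

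  An independent triple in $P$ meets both $V_1+v_3$ and $V_1+v_4$ by~\eqref{eq:triples}. Since $v_3v_4\in E(F)$, it meets $V_1$. By symmetry it meets $V_2$, so it contains $\{a,b\}$ or $\{a',b'\}$. If both possibilities occur, then $V_1+r$ is an independent triple in $P$ that misses $V_2$, which we have just excluded. So, say, all independent triples in $P$ contain $a$ and $b$. Then $F[P-a]$ and $F[P-b]$ are $5$-cycles, and $a$ and $b$ have two common neighbors in $P$. One of them lies in $Q$, but vertices in consecutive parts have no common neighbor in $Q$.

  \medskip\noindent\textbf{Case} $d(w)=7$.
  Here $\kappa=6$. By~\eqref{eq:cut}, applied to the stars $(w,\{x\})$ and $(x,\{w\})$, every near-cut of $F$ splits each of $P$ and $Q$ into two triples. If $F$ spans a blow-up of $C_5$ and has just one edge between $V_i$ and $V_{i+1}$, then $X_i=V_i\cup V_{i+1}\cup V_{i+3}$ is a side of a near-cut. If $P=Q$, then $F$ has type $(2,1,1,1,1)$ and $|X_3|=4$, a contradiction. So $P\setminus Q=\{p\}$ and $Q\setminus P=\{q\}$, and every near-cut has a side of size~$4$ that contains $p$ and $q$.

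  This excludes $F=C_7$. It excludes the type $(3,1,1,1,1)$, where $|X_3|=5$, and the type $(2,2,1,1,1)$, where $X_3$ and $X_4$ have size~$4$ and share only $v_4$. Hence $F$ has type $(2,1,2,1,1)$, and considering $X_4$ shows that $p,q\in V_1\cup V_3$. If $p$ and $q$ lie in different parts, then $V_1+v_4$ and $V_3+v_5$ contradict~\eqref{eq:triples}. So we may assume that $V_1=\{p,q\}$. Now none of $X_2$, $X_3$, $X_5$ can be a side of a near-cut. It follows that $V_2\cup V_3\cup V_4$ spans a $4$-cycle $C$ of $F$, and that $pv_5,qv_5\in E(F)$.

  Join $x$ to $pv_5$ and to one perfect matching of $C$, and join $w$ to $qv_5$ and to the other. This is a packing of value~$6$. By the argument above, an obstruction for it also has a $4$-cycle in the five-element set $P\cap Q$. But $K_5$ does not contain two edge-disjoint $4$-cycles.
\end{proof}

\section{6-Degenerate graphs}\label{sec:degenerate}

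We first show how to pack triangles at leaves of degree~$5$. Let $(w,I)$ be a star, and let $W$ be a matching of $L_w$ that covers $I$. We will use the partner $a_x$ of a leaf $x$ in $W$ as its anchor, and the edges of $W$ inside $D$ as an extension. An edge is \emph{available} for $x$ if it lies in $G[N_x-a_x]$ and not in $W$.

\begin{lemma}\label{lemma:available}
  For every star $(w,I)$, there is a maximum matching $W$ of $L_w$ that covers $I$ and for which every leaf of degree~$5$ has at least two available edges.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma:link}\ref{link:hall}, some maximum matching $W$ covers $I$. Choose it so that $N_x-a_x$ is a triangle for as many leaves $x$ of degree~$5$ as possible. Suppose that a leaf $x$ of degree~$5$ has fewer than two available edges. By Lemma~\ref{lemma:small}\ref{small:five}, we may write $N_x-a_x=\{b,c,z\}$, where $bz\in W$ and $cz$ is the only nonadjacent pair of $L_x$. Replace $xa_x$ and $bz$ in $W$ by $xz$ and $ba_x$. Then $N_x-z$ is a triangle and the other leaves keep their partners, contrary to the choice of $W$.
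\end{proof}

\begin{theorem}\label{thm:degenerate}
  If $G$ is a $6$-degenerate graph, then $\tau(G)\leq2\,\nu(G)$.
\end{theorem}

\begin{proof}
  Otherwise we may assume that $G$ is critical. By Lemma~\ref{lemma:pair}, the vertices of degree~$5$ form an independent set. After deleting them, some vertex $w$ has at most six neighbors left. Let $I$ be the set of neighbors of $w$ of degree~$5$. Lemma~\ref{lemma:small}\ref{small:factor} gives $d(w)\geq7$, so $I\neq\emptyset$, and then Lemma~\ref{lemma:pair} gives $d(w)\geq9$. Thus $(w,I)$ is a star with $9-s\leq|I|<s\leq6$. In particular, $s\in\{5,6\}$.

  Take $W$ as in Lemma~\ref{lemma:available}. Either $|I|\geq4$ or $d(w)=9$, so $|W|\geq4$ by Lemma~\ref{lemma:link}\ref{link:full}. By Lemma~\ref{lemma:small}\ref{small:twins}, two leaves share at most one available edge. So if $j$ leaves have $t$ available edges in total, then $\binom t2\geq j$. By Hall's theorem, we can assign distinct available edges to the leaves, unless $|I|=5$ and there are exactly four available edges in total.

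  In this exceptional case $s=6$, and $W$ has no edge inside $D$. Assign the four available edges to four of the leaves, and give all five leaves their anchors. By~\eqref{eq:value}, the resulting packing has value~$14$. An obstruction $F$ has no edge inside any set $N_x-a_x$. So~\eqref{eq:cover}, with $A$ and $Z$ empty, gives $\tau(G_F)\leq6+5$, a contradiction.

  Hence there is a full system with an extension whose packing has value $\sigma+|W|\geq\sigma+4$. Let $F$ be an obstruction. By Remark~\ref{remark:block}, every independent set of $F[D]$ of size $s-4$ is blocked. A leaf of degree~$5$ blocks no singleton and at most one pair. Thus $s=6$, and $F[D]$ has at most $|I|\leq5$ nonadjacent pairs. But by Mantel's theorem it has at least $15-9=6$.
\end{proof}

\section{Graphs with treewidth at most 7}\label{sec:tw7}

We now allow leaves of degree~$7$. The first step is to show that the leaves do not have to compete for edges. A system is \emph{maximum} if $\sum_{x\in I}|M_x|$ is as large as possible. A leaf $x$ is \emph{movable} if $L_x$ has a matching of $|M_x|$ free edges. To \emph{move} $x$ is to replace $M_x$ by such a matching, which frees all the former edges of $M_x$.

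\begin{lemma}\label{lemma:full}
  Let $(w,I)$ be a star with $|S|\leq7$. Then every maximum system is full, and has at most one leaf that is not movable.
\end{lemma}

\begin{proof}
  Take a maximum system, and apply Lemma~\ref{lemma:obstruction} to its triangles with $V_0=I$ in place of $I+w$. The value is now $\sum_x|M_x|$. An obstruction $H$ has at most eight vertices, and its edges are free. Thus $\mu(H[N(x)])\leq|M_x|$ for every leaf $x$, with strict inequality if $x$ is not movable. Making $H$ bipartite and applying K\H{o}nig's theorem at each leaf, we get
  \[
    \sum_{x\in I}|M_x|<\tau(G_H)\leq\bip(H)+\sum_{x\in I}\mu\big(H[N(x)]\big).
  \]
  So fewer than $\bip(H)$ leaves are not movable. By Lemma~\ref{lemma:triangle-free}\ref{tf:type} and~\ref{tf:eight}, there is at most one such leaf. Moreover, if there is one, then $H$ has eight vertices and $\bip(H)=2$, so $|M_x|\geq\mu(H[N(x)])=3$ for all leaves $x$ of degree~$7$.

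  Suppose that $M_x$ is not full and $d(x)=5$. Three vertices missed by $M_x$ span two adjacent edges of $L_x$. Neither edge is free, so they belong to two different leaves. After moving one of these leaves we can enlarge $M_x$, a contradiction.

  Suppose that $M_x$ is not full and $d(x)=7$. Among all maximum systems in which $M_x$ is not full, choose one with a shortest $M_x$-augmenting path in $L_x$. By the first paragraph, all leaves are movable. After moving another leaf if necessary, the first edge of the path is free. If this edge is the whole path, we add it to $M_x$. Otherwise we exchange it with the second edge of the path and obtain a shorter augmenting path. Both outcomes are contradictions.
\end{proof}

\begin{lemma}\label{lemma:star}
  Every star $(w,I)$ satisfies $|S|\geq8$.
\end{lemma}

\begin{proof}
  Suppose that $|S|\leq7$. Then a leaf of degree~$7$ is adjacent to all but at most one vertex of $S$. By Lemmas~\ref{lemma:small}\ref{small:factor} and~\ref{lemma:pair},
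  \begin{equation}\label{eq:degree}
    d(w)=s+|I|\geq7,\qquad\text{and}\qquad d(w)\leq8\ \text{ implies }\ s\leq5.
  \end{equation}
  In particular, $|I|\geq2$. Full systems exist by Lemma~\ref{lemma:full}. For any full system with an extension $M$, and any obstruction $F$ for the resulting packing, \eqref{eq:value} and~\eqref{eq:cut} give
  \begin{equation}\label{eq:rank}
    |T|+|M|<\bip(F)+\lfloor s/2\rfloor\leq1+\lfloor s/2\rfloor\leq4.
  \end{equation}
  Choose a full system and an extension $M$ so that $|T|$ is maximum and, subject to this, $|M|$ is maximum. Fix an obstruction $F$. All edges of $F$ are free.

  If a full matching of $L_x$ misses $w$, then it covers $N_x$, and for any $a\in N_x\cap D$ we may replace its edge at $a$ by $wa$. We call this \emph{anchoring $x$ at $a$}.

  \begin{claim}\label{claim:anchors}
    Every leaf has an anchor.
  \end{claim}

  \begin{proof}
    Suppose that $x$ has none. As we cannot anchor $x$ at a vertex of $U$, we have $N_x\cap D\subseteq T$. Since $|T|<|I|<s$, the leaf $x$ misses two vertices of $S$, so $d(x)=5$. Then $|N_x\cap D|\geq3$ by Lemma~\ref{lemma:small}\ref{small:five}, and~\eqref{eq:rank} gives $|T|=3$ and $s\geq6$. Hence $N_x=T+p$ and $S=D+p$ for some $p\notin D$.

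    By Lemma~\ref{lemma:full}, some leaf $y$ with an anchor is movable. Move $y$, and anchor $x$ at the former anchor of $y$. By the maximality of $|T|$, the leaf $y$ now has no anchor, and $T$ is unchanged. The previous paragraph applies to $y$ and gives $N_y=T+p=N_x$, contrary to Lemma~\ref{lemma:small}\ref{small:twins}.
  \end{proof}

  Thus $|T|=|I|$. By~\eqref{eq:degree} and~\eqref{eq:rank}, the triple $(|I|,s,|M|)$ is one of
  \[
    (2,7,0),\qquad(2,5,0),\qquad(3,6,0),\qquad(3,7,0),\qquad(2,7,1),
  \]
  and $F$ is not bipartite, except possibly in the first case. In all cases $|U|=s-|I|\geq3$.

  \begin{claim}\label{claim:extension}
    The extension $M$ is not empty.
  \end{claim}

  \begin{proof}
    Suppose that $M=\emptyset$. Then $U$ is independent in $F$, and $\tau(G_F)>\sigma+|I|=\sigma+s-|U|$. By Remark~\ref{remark:block}, there is a leaf $x$ for which $F^U[N(x)]$ has an odd factor $O$. All edges of $O$ are free. The leaf $x$ has at least two neighbors in $U$: if $d(x)=5$, take the neighbors of $w$ in $O$, and if $d(x)=7$, use $|U|\geq3$. Let $a=a_x$.

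    We show that $a$ has a neighbor in $U$ in the graph $F$. Otherwise $A=U+a$ is independent. Then $S\setminus A$ spans at most one edge of $F$. This is clear if $|U|=5$, and follows from Lemma~\ref{lemma:triangle-free}\ref{tf:cover} in the other cases. So~\eqref{eq:cut} gives $\tau(G_F)\leq1+(|I|-1)+\sigma$, a contradiction. Hence we may fix $u\in U$ with $au\in E(F)$. We also fix $u'\in(U-u)\cap N_x$.

    Call a full matching of $L_x$ \emph{suitable} if it consists of free edges other than $au$ and $wu$. No suitable matching exists. Otherwise we could substitute it for $M_x$ and, if it misses $w$, anchor $x$ at $u'$. All leaves would have anchors and $\{au\}$ would be an extension, contrary to the choice of $M$.

    If $u$ is not in a component $K_2$ of $O$, then $O$ has a full matching that does not cover $u$, and this matching is suitable. So $O$ consists of an edge $ut$ and a $5$-cycle. If $t\notin\{w,a\}$, then any full matching of $O$ is suitable. If $t=w$, then $wu'$ together with a perfect matching of the rest of the $5$-cycle is suitable. Therefore $O$ consists of $au$ and a cycle $wu_1bcu_2$, where $u_1,u_2\in U$.

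    No edge of $F$ joins $\{a,u\}$ to $\{u_1,b,c,u_2\}$, since such an edge and a perfect matching of the rest of the $5$-cycle would be suitable. Thus $F[N_x]$ is the disjoint union of $au$ and the path $u_1bcu_2$. Since $a,b,c\notin U$, we have $|U|\leq4$, so $F$ is not bipartite. It follows that $S=N_x+p$ for a seventh vertex $p$, and that $C=pu_1bcu_2$ is a cycle of $F$. As $F$ is triangle-free, $C$ is its only cycle. Also $p\notin U$, so $U=\{u,u_1,u_2\}$.

    Suppose that $|I|=3$. Then $s=6$, and the only vertex $z$ of $S\setminus D$ lies on $C$. Remove an edge of $C$ and $2$-color the remaining forest, choosing the edge so that the side of $z$ contains only two vertices of $C$. The other side contains four vertices of $D$, namely three from $C$ and one of $a,u$. Now~\eqref{eq:cut} gives $\tau(G_F)\leq1+2+\sigma$, a contradiction.

    So $|I|=2$, $s=5$, and $d(w)=7$. By Lemma~\ref{lemma:pair}, both leaves have degree~$7$ and are adjacent to both vertices of $S\setminus D$. As $p\notin N_x$, we get $p\in D$. Replace $M_x$ by $\{wu_1,bc,au\}$. The other leaf $y$ is adjacent to some $a'\in\{a,u\}$. By Lemma~\ref{lemma:small}\ref{small:avoid}, we can replace $M_y$ by a full matching that contains $wa'$ and avoids the matching $\{bc,au,pu_2\}$. Then $\{pu_2\}$ is an extension, contrary to the choice of~$M$.
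  \end{proof}

  It remains to treat $(|I|,s,|M|)=(2,7,1)$, where $d(w)=9$ and $D=S$. We construct a full system with two anchors and an extension of size~$2$, which contradicts~\eqref{eq:rank}.

  Suppose that a leaf $y$ has degree~$5$, and let $x$ be the other leaf. The matching $W$ of Lemma~\ref{lemma:available} has four edges, two of them inside $D$. By Lemma~\ref{lemma:small}\ref{small:avoid}, some full matching of $L_x$ avoids these two edges and has the partner of $x$ in $W$ as its anchor. It uses at most one of the edges available for $y$, since these lie within three vertices. So $y$ can take its partner in $W$ as its anchor, together with an available edge, as required.

  Hence both leaves have degree~$7$. The graph $F[U]$ has five vertices, no triangle, and no two disjoint edges. So it has an independent set $A$ of size~$4$. Let $K=S\setminus A$, and note that $T\subseteq K$. By Lemma~\ref{lemma:triangle-free}\ref{tf:cover}, $F$ has a cycle $C=k''ukk'u'$ with $K=\{k,k',k''\}$. Write $A=\{u,u',r,r'\}$. Since $\tau(G_F)>\sigma+3$, some leaf $x$ blocks $A$, that is, $\beta(F^A[N(x)])\geq4$. As $K+w$ is a vertex cover of $F^A$, we have $K\subseteq N_x$. By symmetry, we may assume that $u',r\in N_x$.

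  Let $y$ be the other leaf. We keep $M_y$, whose anchor $a_y$ lies in $K$, and let $M'$ be the perfect matching of $C-a_y$. It suffices to find two disjoint edges of $F[N_x-r]$ outside $M'$. Together with $wr$ they can replace $M_x$, and then $M'$ is an extension of size~$2$.

  If $u\in N_x$, take two disjoint edges of $C-M'$. If $a_y\in\{k,k''\}$, take $kk'$ and $k''u'$. Finally, suppose that $u\notin N_x$ and $a_y=k'$, so that $M'=\{u'k'',uk\}$ and $r,r'\in N_x$. Since $\{w,k',k''\}$ is not a vertex cover of $F^A[N(x)]$, the vertex $k$ is adjacent in $F$ to one of $u',r,r'$. It is not adjacent to $u'$, because $F$ is triangle-free. After exchanging the names of $r$ and $r'$ if necessary, we take $kr'$ and $k'u'$.
\end{proof}

The main theorem follows by locating a star at the beginning of an ordering.

\begin{theorem}\label{thm:main}
  If $G$ is a graph with $\col_2(G)\leq8$, then $\tau(G)\leq2\,\nu(G)$. In particular, this holds if $G$ has treewidth at most~$7$.
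\end{theorem}

\begin{proof}
  Otherwise we may assume that $G$ is critical. Take an ordering with $|R(v)|\leq7$ for all $v$. Let $w$ be the first vertex that has an earlier neighbor, and let $I$ be the set of its earlier neighbors. A vertex before $w$ has only later neighbors. So the vertices before $w$ are small and pairwise nonadjacent. Hence $(w,I)$ is a star with $S=R(w)$, contrary to Lemma~\ref{lemma:star}. The second statement follows from Proposition~\ref{prop:col}.
\end{proof}

The treewidth of a chordal graph is one less than its clique number. We therefore obtain the following corollary, which was proved for $K_5$-free chordal graphs in~\cite{Tuza90} and for $K_8$-free chordal graphs in~\cite{BFG21}.

\begin{corollary}
  Every $K_9$-free chordal graph $G$ satisfies $\tau(G)\leq2\,\nu(G)$.
\end{corollary}

\section{Concluding remarks}\label{sec:conclusion}

The lemmas of Sections~\ref{sec:critical}--\ref{sec:tw7} hold for every critical graph, with no assumption on its treewidth or degeneracy. We were not able to settle Conjecture~\ref{conj:tuza} for treewidth~$8$ or for $7$-degenerate graphs. In both cases the set $S$ may have eight or more vertices, and a triangle-free graph $F$ on eight vertices may have $\bip(F)=2$ and $\beta(F)=5$, so Lemma~\ref{lemma:triangle-free}\ref{tf:type} and~\ref{tf:factor} do not extend.

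With a weaker constant, which is still below $\frac83$, the method reaches much further.

\begin{proposition}
  If $G$ is $26$-degenerate, and in particular if $\tw(G)\leq26$, then $\tau(G)\leq\frac52\,\nu(G)$.
\end{proposition}

\begin{proof}
  The Ramsey numbers $R(3,k)$ for $k=2,\ldots,7$ are $3,6,9,14,18,23$ (see~\cite{Radziszowski}), so each is at most $4k-5$. Consider a triangle-free graph on $n$ vertices with $1\leq n\leq26$, and choose $k$ with $4k-5\leq n\leq4k-2$. The graph has a vertex cover of size at most $n-k\leq\frac32\lfloor n/2\rfloor$. By the Tutte--Berge formula, every graph $F$ has a vertex set $Z$ with $\mu(F)=|Z|+\sum_C\lfloor|V(C)|/2\rfloor$, where $C$ ranges over the components of $F-Z$. Hence $\beta(F)\leq\frac32\,\mu(F)$ for every triangle-free graph $F$ on at most $26$ vertices.

  Let $x$ be a vertex of $G$ with $d(x)\leq26$, let $M$ be a maximum matching of $L_x$, and let $G'=G-x-M$. A minimum transversal of $G'$ leaves a triangle-free graph $F$ on $N(x)$. So $\tau(G)\leq\tau(G')+|M|+\beta(F)\leq\tau(G')+\frac52|M|$, while $\nu(G)\geq\nu(G')+|M|$. The result follows by induction.
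\end{proof}

\end{document}
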